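\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sD}{\mathcal D}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sdiv}{{}_{\mathrm{div}}}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}{Proposition}
 \newtheorem{cor}{Corollary}
 \newtheorem*{gener}{General properties of divisorial valuations}
\theoremstyle{definition}
 \newtheorem{df}{Definition}
\theoremstyle{remark}
 \newtheorem{ex}{Example}

\title{Log adjunction: an elementary proof\\ of the boundary property}
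\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shokurov proved that the divisorial part of adjunction of a generically
lc pair with rational multiplicities has the boundary property.
We derive this from a norm computation and the minimization of a
piecewise linear function of one variable.
No resolution of singularities, semistable reduction or toroidal
geometry is used.
\end{abstract}

Throughout, $k$ is an algebraically closed field of characteristic $0$,
and varieties over $k$ are normal and irreducible.
A {\em model\/} of a variety is a variety with a proper birational
morphism to it.
A {\em log pair\/} $(X,D)$ consists of a variety and an $\R$-divisor,
not necessarily effective, such that $K_X+D$ is $\R$-Cartier.
Its log discrepancy in a prime b-divisor $E$ is denoted by $a(E)$.
For an $\R$-Cartier divisor $H$ on a model, $\overline H$ is the
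b-divisor formed by its pull-backs.

\begin{df}[{\cite{Kaw}, \cite{Am99},
\cite[Construction~7.2 and Remark~7.7]{PSh}}] \label{df_div}
Let $(X,D)$ be a log pair and $f\colon X\to Z$ a proper surjective
morphism of varieties.
The pair is {\em lc over\/} a scheme point $z\in Z$ if $a(E)\ge0$
whenever the center of $E$ meets the fiber over $z$.
It satisfies {\em GLC\/} if it is lc over the generic point of $Z$.
Assume GLC.
Given a prime divisor $W$ on a model $Z'$ of $Z$, with generic point
$\eta_W$, choose a crepant model $(X',D')$ of $(X,D)$ on which $f$
induces a morphism $f'\colon X'\to Z'$, and put
$$
1-d_W=\sup\{c\in\R\mid (X',D'+cf'^*W)\text{ is lc over }\eta_W\}.
$$
The pull-back is taken near $\eta_W$, where $W$ is Cartier.
The {\em divisorial part of adjunction\/} is $\D\sdiv=\sum d_WW$.
It has the {\em boundary property\/} (BP) if
$\K_Z+\D\sdiv=\overline H$ for an $\R$-Cartier divisor $H$ on some
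model of $Z$, where $\K_Z$ is a canonical b-divisor.
One then says that BP is {\em stable\/} over this model.
\end{df}

\begin{thm}[Shokurov {\cite[Theorem~1]{Sh}}] \label{main}
In the situation of Definition~\ref{df_div}, assume GLC and assume that
$D$ has rational multiplicities.
Then $\D\sdiv$ is a well-defined b-$\Q$-divisor with BP.
More precisely, $\K_Z+\D\sdiv=\overline H$ for a $\Q$-Cartier divisor
$H$ on a model of $Z$ which is projective over $Z$.
\end{thm}

For klt-trivial fibrations this is due to Ambro
\cite[Theorem~0.2]{Am04}.
Shokurov's proof of the general case uses transitivity of the divisorial
part to reduce to finite morphisms and families of curves.
It treats the former by Hironaka's theorem, the local analytic structure
of coverings and an algorithm of blowups.
It treats the latter by de~Jong's semistable reduction \cite{dJ} and
adjunction to sections of a toroidal family.
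A footnote in \cite{Sh} reports another proof, by Ambro, for toroidal
morphisms with invariant boundary.
We have not seen it; to apply it in general one needs a toroidalization
theorem such as \cite[Theorem~2.1]{AK}.
In \cite[\S2.3]{ACSS} the theorem is quoted from \cite{Sh}.

We keep Shokurov's idea of factoring $f$ and using transitivity, but
apply it to function fields.
The only curve that remains is the projective line, and the model of $Z$
is constructed once, at the very end, as the graph of a rational map.
Besides Chow's lemma and the valuative criterion of properness, we need
only Gauss's lemma and the following textbook facts on finite field
extensions \cite[Chapters~V and~VI]{ZS}.
Every valuation extends.
In a Galois extension, any two extensions of a valuation are conjugate.
The extensions of $\ord_E$ are multiples of the orders along the prime
divisors over $E$ on the normalization.

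\begin{df}
Let $F$ be a {\em function field\/}, that is, a finitely generated
extension of $k$ of transcendence degree $n\ge1$.
All valuations are $\Q$-valued and trivial on $k$.
Let $V(F)$ be the set of {\em divisorial\/} valuations $v=c\ord_E$,
where $c\in\Q_{>0}$ and $E$ is a prime divisor on some variety with
function field $F$.
A {\em volume form\/} of $F$ is a nonzero
$\omega\in\bigwedge^n\Omega_{F/k}$.
Its {\em weight\/} at $v$ is
$$
\wt_\omega(v)=c\,(1+\ord_E\omega).
$$
Thus $\wt_{g\omega}(v)=v(g)+\wt_\omega(v)$ for $g\in F^*$.
A transcendence basis $x=(x_1,\dots,x_n)$ of $F$ gives the volume form
$\dlog x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$.

A {\em frame\/} of a valuation $v$ is an $n$-tuple $x$ in $F^*$ such that
$v(x_1)>0$ and $x_2,\dots,x_n$ are units whose residues are
algebraically independent over $k$.
\end{df}

The weight is a trivially valued version of the one studied by
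Musta\c{t}\u{a} and Nicaise \cite{MN}, after Kontsevich and Soibelman.
The next facts are well known; (1) and (3) go back to Zariski.

\begin{gener}
Let $F\subset L$ be function fields.
\begin{description}
\item[\rm (1)]
A valuation of $F$ is divisorial if and only if it has a frame.
Every frame is a transcendence basis.
\item[\rm (2)]
For $v\in V(F)$ and a transcendence basis $x$ of $F$, one has
$\wt_{\dlog x}(v)\ge0$, with equality if $x$ is a frame of $v$.
\item[\rm (3)]
For $w\in V(L)$, the restriction $w|_F$ is trivial or divisorial.
\item[\rm (4)]
If $L/F$ is finite, a valuation $w$ of $L$ is divisorial if and only if
$w|_F$ is.
In that case $\wt_\omega(w)=\wt_\omega(w|_F)$ for every volume form
$\omega$ of $F$.
\end{description}
\end{gener}

\begin{proof}
Let $w$ be a valuation of $L$, and let $y_1,\dots,y_s$ be units whose
residues are algebraically independent over the residue field of $w|_F$.
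Then $w(\sum c_\alpha y^\alpha)=\min w(c_\alpha)$ for $c_\alpha\in F$:
divide by a coefficient of least value and pass to residues.
In particular, the $y_i$ are algebraically independent over $F$.

(1) A uniformizer at $E$ and lifts of a transcendence basis of $k(E)$
form a frame of $c\ord_E$.
Conversely, let $x$ be a frame of $v$.
By the observation above, applied to $k(x_1)\subset F$, it is a
transcendence basis, and $v|_{k(x)}$ is a multiple of the order along
the hyperplane $x_1=0$ of $\A^n$.
So $v$ comes from a prime divisor on the normalization of $\A^n$ in $F$.

(2) Let $v=c\ord_E$.
The variety and $E$ are smooth at the generic point of $E$.
Write $x_i=\pi^{e_i}u_i$ there, with a uniformizer $\pi$ and units $u_i$.
Since $dx_i/x_i=e_i\,d\pi/\pi+du_i/u_i$, the form $\dlog x$ has at most
a simple pole along $E$.
For a frame, its residue is $e_1\dlog(x_2|_E,\dots,x_n|_E)$, which is
nonzero in characteristic $0$.

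(3) By the same observation, the residue field of $w|_F$ has
transcendence degree at least $(\trdeg_kL-1)-\trdeg_FL=\trdeg_kF-1$.
So $w|_F$ has a frame unless it is trivial.

(4) A valuation trivial on $F$ is trivial on $L$, so (3) gives one
implication.
A frame $x$ of $w|_F$ is also a frame of $w$, which gives the other.
If $\omega=g\dlog x$, both weights equal $w(g)$ by (2).
\end{proof}

\begin{ex}[Gauss valuations] \label{gauss}
Let $t$ be transcendental over $F$, and let $v\in V(F)$, $a\in F$,
$r\in\Q$.
By Gauss's lemma, the rule
$$
v_{a,r}\Big(\sum c_j(t-a)^j\Big)=\min_j\,(v(c_j)+jr),\qquad c_j\in F,
$$
defines a valuation of $F(t)$ extending $v$.
Take a frame $x$ of $v$ and integers $p$ and $q>0$ with $qr=p\,v(x_1)$.
For $y=(t-a)^q/x_1^p$ we have $v_{a,r}(\sum c_jy^j)=\min v(c_j)$, so $y$
is a unit whose residue is transcendental over the residue field of $v$.
Hence $(x,y)$ is a frame, and $v_{a,r}$ is divisorial.

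Let $\omega=g\dlog x$ be a volume form of $F$.
Then $\wt_\omega(v)=v(g)$ and
$$
\omega\wedge dt=g\cdot(t-a)\dlog(x,t-a)=q^{-1}g\cdot(t-a)\dlog(x,y).
$$
By General property~(2), every $w\in V(F(t))$ extending $v$ satisfies
\begin{equation} \label{weight}
\wt_{\omega\wedge dt}(w)\ge\wt_\omega(v)+w(t-a),
\quad\text{with equality for }w=v_{a,r}.
\end{equation}
\end{ex}

\begin{df} \label{df_pl}
A function $\varphi\colon V(F)\to\Q$ is {\em PL\/} if
\begin{equation} \label{pl}
\varphi(v)=\frac1m\Big(\min_iv(g_i)-\min_jv(h_j)\Big)
\end{equation}
for a positive integer $m$ and nonempty finite families
$g_i,h_j\in F^*$.
A {\em discrepancy function\/} of $F$ is a function
$A=\wt_\omega+\varphi$ on $V(F)$, where $\omega$ is a volume form and
$\varphi$ is PL.
Any volume form can be used to write $A$ in this way.
\end{df}

PL functions are the usual valuative description of $\Q$-Cartier
b-divisors (cf.\ \cite[Sections~2 and~6]{BJ}).
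It is convenient to encode them by Kronecker's method of indeterminates
(see \cite{Ed}).
Let $\tilde v$ be the Gauss valuation $v_{0,0}$ of $F(T)$, for a new
variable $T$.
Taking $R=\sum g_iT^i/\sum h_jT^j$, we see that the PL functions are
exactly the functions
$$
v\mapsto\tfrac1m\,\tilde v(R),\qquad R\in F(T)^*.
$$
Consequently {\em they form a $\Q$-vector space which is closed under
finite minima\/}.
Indeed, raising $R$ to a power, we can give two such functions the same
$m$.
Sums and differences then correspond to products and quotients.
For the minimum, take a common denominator $Q$ and note that
$$
\min\{\tilde v(P_1/Q),\tilde v(P_2/Q)\}
=\tilde v\big((P_1+T^NP_2)/Q\big)
$$
for polynomials $P_1,P_2$ and $N>\deg P_1$.

\begin{df}
Let $F\subset L$ be function fields and $A$ a function on $V(L)$.
Its {\em direct image\/} is the function
$$
A_F(v)=\inf\{A(w)\mid w\in V(L),\ w|_F=v\},\qquad v\in V(F),
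$$
where infinite values are allowed a priori.
We say that $A$ is {\em GLC over\/} $F$ if $A(w)\ge0$ for all
$w\in V(L)$ trivial on $F$.
\end{df}

Direct images obey two formal rules.
\begin{description}
\item[\rm\em Transitivity\/] (cf.\ \cite[Proposition~3]{Sh}).
If $F\subset M\subset L$, then $A_F=(A_M)_F$ by General property~(3).
If $A$ is GLC over $F$, then by definition $A$ is GLC over $M$ and
$A_M$ is GLC over $F$.
\item[\rm\em Pull-back\/.]
Let $L'/L$ be finite and $A$ a discrepancy function of $L$.
By General property~(4), $A'(w)=A(w|_L)$ is a discrepancy function of
$L'$, given by the same formula as $A$.
It is GLC over $F$ if $A$ is, and $A'_F=A_F$ because $V(L')\to V(L)$ is
surjective.
\end{description}

\begin{prop}[Finite extensions] \label{finite}
If $L/F$ is finite and $A$ is a discrepancy function of $L$, then $A_F$
is a discrepancy function of $F$.
\end{prop}

\begin{proof}
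After a pull-back, $L/F$ is Galois, with group $G$.
Write $A=\wt_\omega+\varphi$ with a volume form $\omega$ of $F$.
Let $w$ extend $v\in V(F)$.
All extensions of $v$ have the form $w\circ\sigma$, $\sigma\in G$, so
General property~(4) gives
$$
A_F(v)=\wt_\omega(v)+\psi(w),\qquad
\psi(w)=\min_{\sigma\in G}\varphi(w\circ\sigma).
$$
As a minimum of PL functions, $\psi$ is PL, say
$\psi(w)=\tilde w(R)/m$ with $R\in L(T)^*$.
It is also $G$-invariant, and so equals its average over $G$:
$$
\psi(w)=\frac1{m|G|}\sum_{\sigma\in G}\tilde w(\sigma R)
=\frac1{m|G|}\,\tilde v\Big(\prod_{\sigma\in G}\sigma R\Big).
$$
Here the product lies in $F(T)^*$, so this is a PL function of $v$.
\end{proof}

The first step of the next proof is an explicit form, for the line, of
the principle that weights do not increase under retraction to a
skeleton \cite{MN}.
The second step controls the minimum on the skeleton for all valuations
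of the base at once.

\begin{prop}[The line] \label{line}
Let $t$ be transcendental over $F$, and let $A$ be a discrepancy function
of $F(t)$ which is GLC over $F$.
Then $A_F$ is a discrepancy function of $F$.
\end{prop}

\begin{proof}
Fix a volume form $\omega$ of $F$ and write
$$
A(w)=\wt_{\omega\wedge dt}(w)+
\frac1m\Big(\min_iw(g_i)-\min_jw(h_j)\Big).
$$
Multiplying all $g_i,h_j$ by a common denominator, we can take them in
$F[t]$.
Let $F'$ be a splitting field of their product and $A'$ the pull-back of
$A$ to $F'(t)$.
Then $A'$ is GLC over $F'$ and $A_F=(A'_{F'})_F$.
By Proposition~\ref{finite} we may replace $F,A$ by $F',A'$.
Thus all roots of the $g_i,h_j$ lie in a finite nonempty set
$S\subset F$.

{\em Reduction to Gauss valuations.\/}
Let $w\in V(F(t))$ extend $v\in V(F)$.
Choose $a\in S$ for which $r=w(t-a)$ is largest.
For every $b\in S$,
$$
w(t-b)=\min\{r,v(a-b)\}=v_{a,r}(t-b).
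$$
Indeed, $w(t-b)\ge\min\{r,v(a-b)\}$ is the ultrametric inequality.
Conversely, $w(t-b)\le r$ by the choice of $a$, and therefore
$v(a-b)\ge\min\{r,w(t-b)\}=w(t-b)$.
It follows that $w$ and $v_{a,r}$ agree on all $g_i,h_j$, and
(\ref{weight}) yields $A(w)\ge A(v_{a,r})$.
Since Gauss valuations are themselves divisorial extensions of $v$,
\begin{equation} \label{tree}
A_F(v)=\min_{a\in S}\ \inf_{r\in\Q}A(v_{a,r}).
\end{equation}

{\em Minimization in $r$.\/}
Fix $a\in S$ and expand the $g_i,h_j$ in powers of $t-a$.
List the nonzero terms of all the $g_i$ as $c_\alpha(t-a)^{n_\alpha}$,
$\alpha\in I$.
List those of all the $h_j$ in the same way, with an index set $J$
disjoint from $I$.
By (\ref{weight}), $A(v_{a,r})=\wt_\omega(v)+\Phi_a(v,r)$, where
$$
\Phi_a(v,r)=r+\frac1m\Big(\min_{\alpha\in I}\,(v(c_\alpha)+n_\alpha r)
-\min_{\alpha\in J}\,(v(c_\alpha)+n_\alpha r)\Big).
$$
For fixed $v$ this is a continuous piecewise affine function of
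$r\in\R$.
It can break only where two of the lines $v(c_\alpha)+n_\alpha r$ with
different slopes meet.
So its break points are among the rational numbers $\rho(v)$,
$\rho\in\sR_a$, where $\sR_a$ consists of the zero function and the
functions
$$
v\mapsto\frac{v(c_\alpha/c_\beta)}{n_\beta-n_\alpha},\qquad
\alpha,\beta\in I\cup J,\quad n_\alpha\ne n_\beta.
$$
This is a finite nonempty set of PL functions, chosen independently
of $v$.

The orders $\ord_a$ and $\ord_\infty$ of $F(t)$ at $t=a$ and $t=\infty$
are divisorial and trivial on $F$.
The form $\omega\wedge dt$ has orders $0$ and $-2$ there, hence weights
$1$ and $-1$.
Therefore the two extreme slopes of $\Phi_a(v,\cdot)$ are
\begin{align*}
1+\tfrac1m\big(\min\nolimits_In_\alpha-\min\nolimits_Jn_\alpha\big)
 &=A(\ord_a)\ge0 &&\text{for }r\gg0,\\
1+\tfrac1m\big(\max\nolimits_In_\alpha-\max\nolimits_Jn_\alpha\big)
 &=-A(\ord_\infty)\le0 &&\text{for }r\ll0,
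\end{align*}
where the inequalities are GLC.
So $\Phi_a(v,\cdot)$ is constant or attains its minimum at a break
point.
In both cases the minimum is attained at some $\rho(v)$,
$\rho\in\sR_a$, and (\ref{tree}) becomes
$$
A_F(v)=\wt_\omega(v)+\min_{a\in S}\ \min_{\rho\in\sR_a}\Phi_a(v,\rho(v)).
$$
The last term is built from the PL functions $v(c_\alpha)$ and $\rho(v)$
by rational linear combinations and finite minima.
Hence it is PL.
\end{proof}

\begin{cor} \label{fields}
Let $F\subset L$ be function fields and $A$ a discrepancy function of
$L$ which is GLC over $F$.
Then $A_F$ is a discrepancy function of $F$.
\end{cor}

\begin{proof}
Write $L/F$ as a finite tower of simple extensions.
Descend one step at a time, using transitivity and
Proposition~\ref{finite} or~\ref{line}.
\end{proof}

It remains to translate this into the language of b-divisors.

\begin{proof}[Proof of Theorem~\ref{main}]
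There is nothing to prove if $Z$ is a point.
Otherwise put $F=k(Z)$ and $L=k(X)$.

{\em The discrepancy function of the pair.\/}
Let $K_X$ be the divisor of a volume form $\theta$.
The divisor $K_X+D$ is $\R$-Cartier with rational multiplicities, hence
$\Q$-Cartier.
By Chow's lemma $X$ has a quasi-projective model $\pi\colon Y\to X$.
For some $m>0$ we can write $m\pi^*(K_X+D)=H_1-H_2$, where $H_1,H_2$ are
very ample Cartier divisors.
Choose finitely many global sections $g_i\in L^*$ generating
$\sO_Y(H_1)$, and $h_j\in L^*$ generating $\sO_Y(H_2)$, and put
$$
A(w)=\wt_\theta(w)+\frac1m\Big(\min_iw(g_i)-\min_jw(h_j)\Big),
\qquad w\in V(L).
$$
For a prime b-divisor $E$ of $X$ we have
$\min_i\ord_Eg_i=-\mult_E\overline{H_1}$, and similarly for $H_2$.
Thus
$$
A(\ord_E)=1+\ord_E\theta-\mult_E\overline{K_X+D}=a(E).
$$
Since $f$ is proper, any $w\in V(L)$ whose restriction to $F$ has a
center on $Z$ has a center on $X$.
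Such a $w$ is a multiple of $\ord_E$ for a prime b-divisor $E$ of $X$.
This applies in particular when $w|_F$ is trivial, and then the center
of $E$ dominates $Z$.
So $A$ is GLC over $F$.

{\em Thresholds are values of $A_F$.\/}
Take $W$ and $f'\colon X'\to Z'$ as in Definition~\ref{df_div}.
If the center of $E$ on $X'$ meets the fiber over $\eta_W$, then its
image is $Z'$ or $W$.
In the first case the log discrepancy of $(X',D'+cf'^*W)$ in $E$ is
$a(E)\ge0$ for all $c$.
In the second case $\ord_E|_F=e\ord_W$ with $e>0$, and this log
discrepancy is $a(E)-ce$.
It is nonnegative exactly when $c\le A(e^{-1}\ord_E)$.
By the previous paragraph, the valuations $e^{-1}\ord_E$ so obtained are
all the divisorial extensions of $\ord_W$ to $L$.
Hence
\begin{equation} \label{threshold}
1-d_W=A_F(\ord_W).
\end{equation}
In particular, $d_W$ does not depend on the chosen models.

{\em The model of $Z$.\/}
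By Corollary~\ref{fields}, $A_F=\wt_\omega+\varphi$, where $\omega$ is
the volume form defining $\K_Z$ and $\varphi$ has the form (\ref{pl}),
with a new $m$ and new $g_i,h_j\in F^*$.
Let $Z'$ be the normalization of the graph of the rational map
$([g_i]_i,[h_j]_j)$ from $Z$ to a product of two projective spaces.
The fractional ideals $\sum g_i\sO_{Z'}$ and $\sum h_j\sO_{Z'}$ are
invertible; write them as $\sO_{Z'}(G_1)$ and $\sO_{Z'}(G_2)$.
With $H=(G_1-G_2)/m$, formula (\ref{threshold}) reads
$$
1-d_W=1+\ord_W\omega-\mult_W\overline H
$$
for every prime b-divisor $W$ of $Z$.
That is, $\D\sdiv=\overline H-\K_Z$.
This shows at once that $\D\sdiv$ is a b-$\Q$-divisor and that it has
BP, stable over $Z'$.
\end{proof}

The same proof applies if $X$ is a finite disjoint union of varieties,
each proper and surjective over $Z$.
One replaces $A_F$ by the minimum of the direct images for the
components, which is again a discrepancy function.
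The theorem for separated algebraic spaces of finite type follows by
applying Chow's lemma for them \cite[IV.3.1]{Kn}, first to $Z$ and then
to $X$.

The {\em moduli part\/} of \cite{Sh} is
$\sM=\overline{K_X+D}-f^\circ(\K_Z+\D\sdiv)$.
Here, for a b-divisor $\sD$ of $Z$, the multiplicity of $f^\circ\sD$ in
$E$ is $e\mult_W\sD$ if $\ord_E|_{k(Z)}=e\ord_W$, and is $0$ if this
restriction is trivial.

\begin{cor}[{\cite[Theorem~1 and Proposition~1]{Sh}}]
Under the assumptions of Theorem~\ref{main}, $\sM$ is a $\Q$-Cartier
b-divisor.
\end{cor}

\begin{proof}
Take $Z'$ and $H$ as in the theorem, and a crepant model $(X',D')$ with
a morphism $f'\colon X'\to Z'$.
Evaluating $\ord_E$ on local equations of a Cartier multiple of $H$
gives $f^\circ\overline H=\overline{f'^*H}$.
So $\sM=\overline{K_{X'}+D'-f'^*H}$.
\end{proof}

The b-nef property of the maximal moduli part, obtained in \cite{Sh}
from the LMMP and \cite{ACSS}, is a separate statement and is not
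treated here.

The proof above also computes a model over which BP is stable.
Here is a classical case.

\begin{ex}
Let $Z=\A^2$ with coordinates $p,q$, let $X=Z\times\PP^1$, and put
$g=t^3+pt+q$, $D=\frac12\{g=0\}+\frac12\{t=\infty\}$ and
$\omega=dp\wedge dq$.
Then $A(w)=\wt_{\omega\wedge dt}(w)-\frac12w(g)$.
Over the splitting field of $g$, with roots $a_1,a_2,a_3$,
$$
\Phi_{a_1}(v,r)=
\tfrac12\big(r-\min\{r,v(a_1-a_2)\}-\min\{r,v(a_1-a_3)\}\big).
$$
The minimum in $r$ is $-\mu/2$, where $\mu=\min_{i\ne j}v(a_i-a_j)$, and
the other two roots give the same value.
Since $a_1+a_2+a_3=0$, we have
$\mu=\min_iv(a_i)=\min\{v(p)/2,v(q)/3\}$.
Therefore
$$
A_{k(Z)}(v)=\wt_\omega(v)-\tfrac1{12}\min\{v(p^3),v(q^2)\}.
$$
So BP is stable over the normalized blowup of the ideal $(p^3,q^2)$.
This is the normalized graph of the $j$-invariant of the curves
$y^2=g(t)$, as Kodaira's formula predicts.
\end{ex}

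Finally, we record where the hypotheses enter.
Characteristic $0$ makes finite extensions separable and makes the pole
in General property~(2) exactly simple.
Properness of $f$ provides centers on $X$ for the valuations in the
direct image.
GLC gives the signs of the two extreme slopes in
Proposition~\ref{line}.
Rationality of $D$ provides the common denominator $m$ that makes a
minimum of PL functions PL.
It cannot be dropped: for real multiplicities the theorem already fails
for an unramified double covering \cite[Example~1,~(5)]{Sh}.

\begin{thebibliography}{ACSS}

\bibitem[AK]{AK}
D.~Abramovich and K.~Karu,
{\em Weak semistable reduction in characteristic $0$},
Invent. Math. {\bf 139} (2000), 241--273.

\bibitem[Am99]{Am99}
F.~Ambro,
{\em The Adjunction Conjecture and its applications},
arXiv:math/9903060.

\bibitem[Am04]{Am04}
F.~Ambro,
{\em Shokurov's boundary property},
J. Differential Geom. {\bf 67} (2004), 229--255.

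\bibitem[ACSS]{ACSS}
F.~Ambro, P.~Cascini, V.~Shokurov and C.~Spicer,
{\em Positivity of the moduli part},
arXiv:2111.00423.

\bibitem[BJ]{BJ}
S.~Boucksom and M.~Jonsson,
{\em Global pluripotential theory over a trivially valued field},
arXiv:1801.08229.

\bibitem[dJ]{dJ}
A.J.~de~Jong,
{\em Families of curves and alterations},
Ann. Inst. Fourier {\bf 47} (1997), 599--621.

\bibitem[Ed]{Ed}
H.M.~Edwards,
{\em Divisor theory},
Birkh\"auser, Boston, 1990.

\bibitem[Kaw]{Kaw}
Y.~Kawamata,
{\em Subadjunction of log canonical divisors, II},
Amer. J. Math. {\bf 120} (1998), 893--899.

\bibitem[Kn]{Kn}
D.~Knutson,
{\em Algebraic spaces},
Lecture Notes in Math. {\bf 203}, Springer, 1971.

\bibitem[MN]{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise,
{\em Weight functions on non-archimedean analytic spaces and the
Kontsevich--Soibelman skeleton},
Algebr. Geom. {\bf 2} (2015), 365--404; arXiv:1212.6328.

\bibitem[PSh]{PSh}
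Yu.G.~Prokhorov and V.V.~Shokurov,
{\em Towards the second main theorem on complements},
J. Algebraic Geom. {\bf 18} (2009), 151--199.

\bibitem[Sh]{Sh}
V.V.~Shokurov,
{\em Log adjunction: moduli part},
Izv. Math. {\bf 87} (2023), no.~3, 616--640; arXiv:2111.01310.
Statement numbers refer to the arXiv version.

\bibitem[ZS]{ZS}
O.~Zariski and P.~Samuel,
{\em Commutative algebra}, Vols.~I and~II,
Van Nostrand, Princeton, 1958 and 1960.

\end{thebibliography}

\end{document}
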